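\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Vs}{V_{\mathrm{sing}}}
\newcommand{\ser}{\C\langle\!\langle x_{1},\ldots,x_{n}\rangle\!\rangle}

\begin{document}

\title[Lagrange Inversion and the Nullstellensatz]{Cancellation in Free Lagrange Inversion\\ and the Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagrange inversion solves a system of polynomial equations in non-commuting
variables by sums over planar trees. We determine all of the polynomial
identities satisfied by these sums, provided that the \emph{commutative} images
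of the leading forms of the equations define a normal complete intersection.
This is the case for the generic system with at least two more unknowns than
equations. Every identity then follows from the equations without any increase
in degree, and the tree expansion of any other polynomial has a non-zero
coefficient within an explicit number of leaves. We obtain a two-sided
Nullstellensatz for these systems, together with Hermitian and tracial
variants, and we embed the corresponding algebras in free power series rings
and in skew fields.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial equations in non-commuting unknowns are satisfied by the moment
series of semicircular systems, by the generating series of grammars, and by
the representations of finitely presented algebras. Near a non-singular point
they can be solved by Lagrange inversion, and the solution is a sum over trees.
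Haiman and Schmitt \cite{HS} identified the commutative inversion formula with
the antipode of an incidence algebra. The Hopf algebra which governs the
non-commutative case was introduced by Brouder, Frabetti, and Krattenthaler
\cite{BFK}, and Anshelevich, Effros, and Popa \cite{AEP} carried out the
cancellations in its antipode, leaving one term for each reduced planar tree.

Further cancellations occur when the coefficients are given numerical values.
Let $F=(F^{1},\ldots,F^{N})$ be a polynomial mapping in $N$ non-commuting
variables with a substitutional inverse $G$, and let
\[
y=G(x_{1},\ldots,x_{n},0,\ldots,0).
\]
Then $y$ solves the $m=N-n$ equations $F^{n+1}=\cdots=F^{N}=0$. For any
polynomial $f$, the coefficients of $f(y)$ are signed sums over forests, and
one would like to know when all of these sums vanish. They do so if $f$ lies in
the ideal generated by the equations. There may also be \emph{hidden}
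identities, which lie outside that ideal. If $n=1$, for instance, the
components of $y$ commute, and Ionin and Mikhailov \cite{IM} have recently
exhibited two equations for which the ideal of all identities is not finitely
generated. To our knowledge no algorithm is known for deciding whether
$f(y)=0$. The question includes the equivalence problem for unambiguous
context-free grammars (see \cite{BCNSW}, \cite{Ma}).

A closely related problem is to describe the polynomials which vanish on all of
the matrix solutions of a system. Amitsur \cite{Am} did this for matrices of a
fixed size. When all sizes are allowed, one hopes to recover the two-sided
ideal generated by the equations. This Nullstellensatz is false in general. It
is known for homogeneous ideals \cite{SSS}, and Klep, Vinnikov, and
Vol\v{c}i\v{c} \cite{KVV} proved it for certain \emph{rationally resolvable}
ideals, in which the equations can be solved rationally for some of the
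variables (see also \cite{HKV} and the survey \cite{V}). In their criteria one
must first embed the quotient algebra in a skew field, or verify a similar
faithfulness condition.

We show that both problems can be settled under a hypothesis which involves
only commutative algebra. We discard the lower order terms of the equations,
we let the variables commute, and we ask that what remains define a normal
complete intersection. For such a system, a polynomial of degree $e$ which
vanishes on the triangular solutions of size $e+1$ is a combination of the
equations with terms of degree at most $e$ (Theorem \ref{nullth}). The Lagrange
series has no hidden identities, and if the equations have degrees
$d_{1},\ldots,d_{m}$, then $f(y)=0$ as soon as the forests with at most
\[
e\,(d_{1}+\cdots+d_{m})\,d_{1}\cdots d_{m}
\]
leaves cancel (Theorem \ref{mainth}). In particular, these conclusions hold for
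\emph{every} non-commutative lift of the equations of a smooth projective
complete intersection of positive dimension, with \emph{arbitrary} lower order
terms. No equation need be solvable for a variable, and the embedding in a skew
field is a consequence of the theorem (Corollary \ref{embedcor}).

In \S\S3--4 we study the pairs of commutative points at which the matrix of free
difference quotients drops rank. The main step is to prove, using divisor class
groups, that these pairs have codimension at least two. The two theorems are
deduced in \S\S5--6 by expanding about a chain of commutative points. The use
of triangular matrices for such expansions is familiar from the work of Lewin
\cite{L} and from non-commutative function theory \cite{KV}. Expansion about the
commutative locus is the theme of \cite{Kap}, and a complete intersection
condition on varieties of matrix solutions was studied in \cite{EG}. In \S7 we
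consider Hermitian solutions and traces.

In \S8 we show by examples that normality cannot be omitted. We do not solve
the general problem of deciding whether $f(y)=0$. In particular, to compare two
grammars one must join their equations, and the resulting system need not
satisfy our hypothesis. For the convenience of analysts and combinatorialists,
we state the facts from commutative algebra as they are needed.

\section{Free polynomials and their leading forms}

We let $\A=\C\langle z_{1},\ldots,z_{N}\rangle$ and
$\langle N\rangle=\{1,\ldots,N\}$. Given a word
$u=u(1)\cdots u(r)\in\langle N\rangle^{*}$ of \emph{length} $|u|=r$, we write
$z_{u}=z_{u(1)}\cdots z_{u(r)}$. We assign a positive integer degree
$\omega_{i}$ to each variable $z_{i}$, and the word \emph{degree} refers to
these weights. The most important case is that in which every $\omega_{i}=1$.
If $f$ is a non-zero element of a space filtered by degrees, its \emph{leading
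form} $\bar f$ is its image in the associated graded space.

We fix a system $P=(P_{1},\ldots,P_{m})$ of non-constant elements of $\A$, where
$1\leq m<N$, and we let
\[
n=N-m,\qquad d_{k}=\deg P_{k},\qquad d=d_{1}+\cdots+d_{m},\qquad
\beta=d_{1}\cdots d_{m}.
\]
We denote by $I$ the two-sided ideal generated by the $P_{k}$, and by $I_{e}$
the linear span of the products $z_{u}P_{k}z_{v}$ of degree at most $e$. A
\emph{solution} is an $N$-tuple $X$ of square matrices for which $P(X)=0$.

Evaluating at scalar points $\lambda\in\C^{N}$, we obtain the varieties
\[
Z=\{\lambda:P(\lambda)=0\},\qquad V=\{\lambda:\bar P(\lambda)=0\},
\]
where $\bar P=(\bar P_{1},\ldots,\bar P_{m})$, and the commutative rings
\[
R=\C[\lambda]/(P(\lambda)),\qquad \bar R=\C[\lambda]/(\bar P(\lambda)).
\]
The variety $V$ is a \emph{cone}, i.e., it is invariant under the scalings
$\lambda_{i}\mapsto s^{\omega_{i}}\lambda_{i}$. Let $\Vs$ be the set of points of
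$V$ at which the Jacobian matrix of $\bar P$ has rank less than $m$. We say that
$P$ is \emph{normal at infinity} if
\begin{equation}
\dim V=n,\qquad \dim\Vs\leq n-2, \label{normal}
\end{equation}
the empty set having dimension $-\infty$. This condition does not depend on the
lower order terms of the $P_{k}$, or on the order of the letters in their
monomials. If all of the weights are $1$ and $n\geq2$, it holds whenever the
$\bar P_{k}(\lambda)$ define a smooth projective complete intersection, since
then $\Vs\subseteq\{0\}$. By Bertini's theorem this is true on a dense Zariski
open set of systems with any given degrees.

\emph{We assume that $P$ is normal at infinity until the end of \S7.} The
following consequences are standard (see \cite{BH}, Chapter 2). The
$\bar P_{k}(\lambda)$ form a regular sequence, and thus $\bar R$ is
Cohen--Macaulay. By the Jacobian criterion and Serre's criterion $\bar R$ is
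normal, and since it is positively graded, it is a domain. The leading forms
being a regular sequence, $\bar R$ is the associated graded ring of $R$. Hence
$R$ is also a domain, $Z$ is irreducible of dimension $n$, and the Jacobian
matrix of $P$ has rank $m$ on a dense open subset of $Z$. We call the points of
this subset \emph{non-singular}.

We regard $\Lambda_{j}=R^{\otimes(j+1)}$ as the ring of polynomial functions of
$(\lambda^{0},\ldots,\lambda^{j})\in Z^{j+1}$, filtered by total degree. Its
associated graded ring $\bar\Lambda_{j}=\bar R^{\otimes(j+1)}$ is the coordinate
ring of $V^{j+1}$, and this is again a normal Cohen--Macaulay domain.

\section{Difference quotients and their degeneracies}

Given $f\in\A$, we define commutative polynomials $\partial_{i}f(\lambda,\mu)$
by linearity and the formula
\[
\partial_{i}z_{u}(\lambda,\mu)=\sum_{p:\,u(p)=i}
\lambda_{u(1)}\cdots\lambda_{u(p-1)}\,\mu_{u(p+1)}\cdots\mu_{u(|u|)}.
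\]
Thus $\partial_{i}f(\lambda,\lambda)$ is the usual partial derivative, and
\begin{equation}
f(\lambda)-f(\mu)=\sum_{i}\partial_{i}f(\lambda,\mu)(\lambda_{i}-\mu_{i}).
\label{telescope}
\end{equation}
We consider the $m\times N$ matrices
\[
D(\lambda,\mu)=[\partial_{i}P_{k}(\lambda,\mu)],\qquad
\bar D(\lambda,\mu)=[\partial_{i}\bar P_{k}(\lambda,\mu)].
\]
The entry $\bar D_{ki}$ is zero or homogeneous of degree $d_{k}-\omega_{i}$, and
it differs from $D_{ki}$ by terms of lower degree. We say that a pair
$(\lambda,\mu)\in V\times V$ is \emph{degenerate} if $\bar D(\lambda,\mu)$ has
rank less than $m$, and we let $B$ be the closed cone of degenerate pairs. In
contrast to $V$, the set $B$ does depend on the order of the letters in
$\bar P$. Its intersection with the diagonal is $\Vs$.

\begin{lemma}\label{fiberlem}
The set $B$ does not contain $\{a\}\times V$ or $V\times\{a\}$ for any $a\in V$.
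\end{lemma}

\begin{proof}
We extend $\bar P_{1}(\mu),\ldots,\bar P_{m}(\mu)$ to a regular sequence
$h_{1},\ldots,h_{N}$ of homogeneous elements of positive degree in $\C[\mu]$.
We may write $h_{k}=\sum_{i}C_{ki}(\mu)\mu_{i}$, where, owing to
(\ref{telescope}), the first $m$ rows of $C$ are those of $\bar D(0,\mu)$. For
any such expression, $\det C$ generates the socle of
$\C[\mu]/(h_{1},\ldots,h_{N})$, and in particular it is not zero in that ring
(see \cite{BH}, \S2.3). Expanding the determinant along the first $m$ rows, we
find an $m\times m$ minor $\delta(\lambda,\mu)$ of $\bar D$ such that
$\delta(0,\mu)\neq0$ in $\bar R$.

Since $\delta$ is homogeneous in $(\lambda,\mu)$, the polynomial $\delta(a,\mu)$
is the sum of $\delta(0,\mu)$ and terms of lower degree in $\mu$. It is therefore
non-zero in the graded domain $\bar R$, and it does not vanish on all of $V$. The
same argument applies with the two variables interchanged.
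\end{proof}

We let $\mathrm{Cl}(S)$ denote the divisor class group of a Noetherian normal
domain $S$. We will use two results from \cite{Fo}, \S7 and \S10. The first is
Nagata's theorem: the kernel of $\mathrm{Cl}(S)\to\mathrm{Cl}(M^{-1}S)$ is
generated by the height one primes which meet the multiplicative set $M$. The
second states that if $S=\bigoplus_{r\geq0}S_{r}$ is graded, $S_{0}$ is a field,
and $\mathfrak m=\bigoplus_{r>0}S_{r}$, then
$\mathrm{Cl}(S)\to\mathrm{Cl}(S_{\mathfrak m})$ is bijective.

\begin{proposition}\label{codimprop}
The set $B$ has codimension at least two in $V\times V$.
\end{proposition}

\begin{proof}
By Lemma \ref{fiberlem}, $B\neq V\times V$. Let us suppose that $B$ has an
irreducible component $\Delta$ of codimension one. We claim that $\Delta$ is a
principal divisor.

Let $L$ be the field of fractions of $\bar R$. The ring $S=\bar R\otimes L$ is a
localization of $\bar R\otimes\bar R$, and thus it is a normal domain. We grade
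it by the first factor, so that $S_{0}=L$. Then $S_{\mathfrak m}$ is the local
ring of $V\times V$ along $\{0\}\times V$. Since $\Delta$ does not contain that
subvariety, its class is trivial in $\mathrm{Cl}(S_{\mathfrak m})$, and hence in
$\mathrm{Cl}(S)$. From Nagata's theorem, $\Delta$ is linearly equivalent to
$V\times E$ for some Weil divisor $E$ on $V$. By symmetry it is also equivalent
to a divisor $E'\times V$. It follows that there is a rational function
$\varphi$ with
\[
V\times E-E'\times V=\operatorname{div}\varphi.
\]
We choose a smooth point $a$ of $V$ outside the support of $E'$. If $b$ is any
smooth point of $V$, then near $(a,b)$ the function $\varphi$ is a unit times a
local equation for $E$ in the second variable. Thus $E$ is the divisor of
$\varphi(a,\cdot)$ on the smooth part of $V$, and therefore on $V$. This proves
the claim.

Since $\Delta$ is effective and $V\times V$ is normal, $\Delta$ is the zero set
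of some $g\in\bar R\otimes\bar R$. Being a component of a cone, it contains
$(0,0)$. The function $g(\lambda,\lambda)$ therefore vanishes at the origin, and
by the principal ideal theorem its zero set in $V$ has dimension at least $n-1$.
That zero set is contained in $\Vs$, contradicting (\ref{normal}).
\end{proof}

We refer to $(\lambda^{0},\ldots,\lambda^{j})\in V^{j+1}$ as a \emph{chain}, and
to the pair $(\lambda^{p-1},\lambda^{p})$ as its $p$-th \emph{link}.

\begin{corollary}\label{chaincor}
The chains in which $k\geq1$ prescribed links are degenerate have codimension at
least $\operatorname{codim}B+k-1\geq k+1$ in $V^{j+1}$.
\end{corollary}

\begin{proof}
We choose the points $\lambda^{0},\lambda^{1},\ldots$ in succession. The first of
the prescribed links lowers the dimension by $\operatorname{codim}B$. If the
$p$-th link is a later one, then by Lemma \ref{fiberlem} it confines
$\lambda^{p}$ to a proper closed subset of $V$, whatever the preceding points
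may be. It thus lowers the dimension by at least one.
\end{proof}

\section{Tensors along a chain and their contractions}

The next result is a depth count of a standard kind. It uses the
Auslander--Buchsbaum formula (\cite{BH}, \S1.3), according to which
$\operatorname{depth}M+\operatorname{pd}M=\dim S$ for a non-zero finitely
generated module $M$ of finite projective dimension over a Cohen--Macaulay local
ring $S$.

\begin{lemma}\label{torsionlem}
Let $D_{1},\ldots,D_{j}$ be $m\times N$ matrices over a Cohen--Macaulay domain
$\Lambda$, and let $\Omega_{p}$ be the quotient of $\Lambda^{N}$ by the rows of
$D_{p}$. Suppose that a prime ideal which contains the $m\times m$ minors of
$k\geq1$ of these matrices always has height at least $k+1$. Then
$\Omega_{1}\otimes_{\Lambda}\cdots\otimes_{\Lambda}\Omega_{j}$ is torsion-free.
\end{lemma}

\begin{proof}
We let $M_{0}=\Lambda$ and $M_{p}=M_{p-1}\otimes_{\Lambda}\Omega_{p}$. Given a
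prime $\mathfrak p$, let $k_{p}$ be the number of indices $q\leq p$ for which
$\mathfrak p$ contains the minors of $D_{q}$. We prove by induction that $M_{p}$
is torsion-free, and that $\operatorname{pd}(M_{p})_{\mathfrak p}\leq k_{p}$ for
every $\mathfrak p$. This is clear for $p=0$.

The matrix $D_{p}$ has a non-zero minor, which annihilates the kernel of the
mapping $M_{p-1}^{m}\to M_{p-1}^{N}$ defined by its rows. Since $M_{p-1}$ is
torsion-free, we have an exact sequence
\[
0\to M_{p-1}^{m}\to M_{p-1}^{N}\to M_{p}\to0.
\]
Thus the projective dimension at $\mathfrak p$ increases by at most one. If some
minor of $D_{p}$ is not in $\mathfrak p$, then $(\Omega_{p})_{\mathfrak p}$ is
free, and there is no increase. This gives the required bound. If
$\mathfrak p\neq0$, its height exceeds $k_{p}$, and $(M_{p})_{\mathfrak p}$ has
positive depth. Hence no non-zero prime is associated with $M_{p}$, i.e.,
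$M_{p}$ is torsion-free.
\end{proof}

Let $w_{1},\ldots,w_{N}$ be the standard basis of $\C^{N}$, with
$\deg w_{i}=\omega_{i}$. We define the filtered module and its associated graded
module
\[
W_{j}=\Lambda_{j}\otimes(\C^{N})^{\otimes j},\qquad
\bar W_{j}=\bar\Lambda_{j}\otimes(\C^{N})^{\otimes j},
\]
and we think of the $p$-th copy of $\C^{N}$ as lying on the $p$-th link. Let
$U_{j}$ be the submodule of $\bar W_{j}$ generated by the tensors which for some
$p$ have a row of $\bar D(\lambda^{p-1},\lambda^{p})$ on the $p$-th link. In
particular $U_{0}=0$. From Corollary \ref{chaincor} and Lemma \ref{torsionlem},
\begin{equation}
\bar W_{j}/U_{j}\ \text{ is torsion-free over }\bar\Lambda_{j}.
\label{torsionfree}
\end{equation}

For each set $s\subseteq\langle N\rangle$ of $m+1$ columns, Cramer's rule
provides a vector $c_{s}(\lambda,\mu)$ with
\[
D(\lambda,\mu)\,c_{s}(\lambda,\mu)=0.
\]
Its $i$-th entry is zero if $i\notin s$, and otherwise it is, up to sign, the
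minor on the columns $s\setminus\{i\}$. We define $\bar c_{s}$ from $\bar D$ in
the same way. Given such sets $s_{1},\ldots,s_{j}$, the corresponding
\emph{contraction} is the $\Lambda_{j}$-linear mapping
$\kappa:W_{j}\to\Lambda_{j}$ with
\[
\kappa(w_{i_{1}}\otimes\cdots\otimes w_{i_{j}})
=\prod_{p=1}^{j}c_{s_{p}}(\lambda^{p-1},\lambda^{p})_{i_{p}}.
\]
If $j=0$ this is the identity mapping of $R$.

\begin{lemma}\label{contractlem}
Suppose that $t\in W_{j}$ is non-zero, that $\deg t\leq e$, and that
$\bar t\notin U_{j}$. Then there is a contraction for which $\kappa(t)\neq0$, and
$\deg\kappa(t)\leq e+j(d-2)$.
\end{lemma}

\begin{proof}
Let $\bar\kappa$ be defined by using the $\bar c_{s}$ in place of the $c_{s}$.
Over the field of fractions $K$ of $\bar\Lambda_{j}$, the matrix
$\bar D(\lambda^{p-1},\lambda^{p})$ has rank $m$, and the vectors $\bar c_{s}$
span its kernel. The functionals $\bar\kappa$ therefore span the dual of
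$K\otimes_{\bar\Lambda_{j}}(\bar W_{j}/U_{j})$. By (\ref{torsionfree}) the image
of $\bar t$ in that space is non-zero, and we may choose $s_{1},\ldots,s_{j}$ with
$\bar\kappa(\bar t)\neq0$.

Let $\delta_{s}=d-\sum_{i\in s}\omega_{i}\leq d-2$. The $i$-th entry of $c_{s}$
has degree at most $\delta_{s}+\omega_{i}$, and its part of that degree is the
$i$-th entry of $\bar c_{s}$. Thus $\kappa(t)$ has degree at most
$\deg t+\sum_{p}\delta_{s_{p}}$, and its image in the graded piece of that degree
is $\bar\kappa(\bar t)$. Both assertions follow.
\end{proof}

\section{Taylor expansions and the Nullstellensatz}

We consider the free product $\T=R*\C\langle w_{1},\ldots,w_{N}\rangle$.
Identifying the element
\[
r_{0}w_{i_{1}}r_{1}\cdots w_{i_{j}}r_{j}\qquad(r_{p}\in R)
\]
with $r_{0}(\lambda^{0})\cdots r_{j}(\lambda^{j})\,w_{i_{1}}\otimes\cdots\otimes
w_{i_{j}}$, we have $\T=\bigoplus_{j\geq0}W_{j}$. This algebra is filtered by
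degree, and its associated graded algebra is $\bigoplus\bar W_{j}$. The
\emph{Taylor expansion} is the homomorphism
\[
\tau:\A\to\T,\qquad \tau(z_{i})=\lambda_{i}+w_{i},
\]
where $\lambda_{i}\in R$ is the $i$-th coordinate function. It does not increase
degrees. Since $P_{k}$ vanishes on $Z$,
\begin{equation}
\tau(P_{k})=\sum_{i}D_{ki}(\lambda^{0},\lambda^{1})\,w_{i}
+(\text{terms in }W_{2},W_{3},\ldots). \label{taylorP}
\end{equation}
We let $\J$ be the ideal of $\T$ generated by the $\tau(P_{k})$, and $\J_{e}$ the
span of the products $u\,\tau(P_{k})\,v$ with $u,v\in\T$ and
$\deg u+d_{k}+\deg v\leq e$.

Fixing any point $a\in Z$, we define a homomorphism $\sigma:\T\to\A$ by
$\sigma(r)=r(a)$ for $r\in R$ and $\sigma(w_{i})=z_{i}-a_{i}$. It does not
increase degrees, and $\sigma\tau$ is the identity. Hence
\begin{equation}
\sigma(\J)\subseteq I,\qquad \sigma(\J_{e})\subseteq I_{e}. \label{retract}
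\end{equation}

\begin{lemma}\label{reducelem}
Suppose that $f\in\A$ has degree at most $e$ and that $f\notin I_{e}$. Then for
some $j\leq e$ there are elements $t_{l}\in W_{l}$ $(j\leq l\leq e)$ and a
contraction $\kappa$ such that
\[
\tau(f)\equiv t_{j}+\cdots+t_{e}\pmod{\J},
\]
and $h=\kappa(t_{j})$ is a non-zero element of $\Lambda_{j}$ of degree at most
$e+j(d-2)$.
\end{lemma}

\begin{proof}
The elements of $\tau(f)+\J_{e}$ have degree at most $e$. Since each $w_{i}$ has
positive degree, they lie in $W_{0}\oplus\cdots\oplus W_{e}$, and by
(\ref{retract}) none of them is zero. We choose one of them,
$t=t_{j}+\cdots+t_{e}$ with $t_{j}\neq0$, for which $j$ is as large as possible,
and subject to this, for which $\deg t_{j}$ is as small as possible.

By Lemma \ref{contractlem} it suffices to show that $\bar t_{j}\notin U_{j}$.
Otherwise $\bar t_{j}$ is a finite sum of products
\[
\bar u\,\Bigl(\sum_{i}\bar D_{ki}w_{i}\Bigr)\,\bar v,\qquad u\in W_{p-1},\quad
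v\in W_{j-p},\quad \deg u+d_{k}+\deg v=\deg t_{j}.
\]
Let us subtract from $t$ the corresponding products
$u\,\tau(P_{k})\,v\in\J_{e}$. By (\ref{taylorP}), the components in
$W_{0},\ldots,W_{j-1}$ remain zero, whereas the component in $W_{j}$ either
vanishes or has its degree lowered. This contradicts the choice of $t$.
\end{proof}

The Taylor expansion describes evaluation on triangular matrices. Let $\OO$ be a
commutative $\C$-algebra, and let $X=(X_{1},\ldots,X_{N})$ be upper triangular
matrices over $\OO$, with rows and columns indexed by $0,\ldots,j$. We write
$X^{pq}\in\OO^{N}$ for the vector of $(p,q)$ entries, and we let
$\lambda^{p}=X^{pp}$. For any $g\in\A$ and $p<q$, matrix multiplication gives
\begin{equation}
g(X)^{pq}=\sum_{i}\partial_{i}g(\lambda^{p},\lambda^{q})X_{i}^{pq}+\cdots,
\label{entry}
\end{equation}
where the omitted terms involve only the $X^{p'q'}$ with $q'-p'<q-p$, and they
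are absent if $q=p+1$.

Let us suppose that $f$, $j$, and $h$ are as in Lemma \ref{reducelem}, that
$\kappa$ is determined by $s_{1},\ldots,s_{j}$, and that
\begin{equation}
P(X)=0,\qquad X^{p-1,p}=c_{s_{p}}(\lambda^{p-1},\lambda^{p})\quad(1\leq p\leq j).
\label{adapted}
\end{equation}
Since $P(\lambda^{p})=0$, there is a homomorphism $\pi:\T\to M_{j+1}(\OO)$ which
sends $\lambda_{i}$ to the diagonal part of $X_{i}$, and $w_{i}$ to its strictly
upper triangular part. Then $\pi\tau$ is evaluation at $X$, and thus $\pi$
annihilates $\J$. It also annihilates $W_{l}$ for $l>j$. We conclude that
$f(X)=\pi(t_{j})$, and
\begin{equation}
f(X)^{0j}=h(\lambda^{0},\ldots,\lambda^{j}). \label{corner}
\end{equation}

\begin{theorem}\label{nullth}
Let $P$ be normal at infinity, and let $f\in\A$ have degree at most $e$. The
following are equivalent.
\begin{itemize}
\item[(a)] $f\in I_{e}$.
\item[(b)] $f\in I$.
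\item[(c)] $f(X)=0$ for every solution $X$ in complex matrices of any size.
\item[(d)] $f(X)=0$ for every solution $X$ in upper triangular complex matrices of
size $e+1$.
\end{itemize}
\end{theorem}

\begin{proof}
Each condition implies the next. Let us suppose that $f\notin I_{e}$, and apply
Lemma \ref{reducelem}. The matrix $D(a,a)$ has rank $m$ at a non-singular point
$a$, and $Z^{j+1}$ is irreducible. We may therefore choose
$\lambda^{0},\ldots,\lambda^{j}\in Z$ so that
$h(\lambda^{0},\ldots,\lambda^{j})\neq0$ and every $D(\lambda^{p},\lambda^{q})$
has rank $m$. We place these points on the diagonal of $X$, and the vectors
$c_{s_{p}}(\lambda^{p-1},\lambda^{p})$ on the superdiagonal. Then $P(X)^{pq}=0$
for $q-p\leq1$. Since $D(\lambda^{p},\lambda^{q})$ is surjective, (\ref{entry})
allows us to choose the remaining entries, by induction on $q-p$, so that
$P(X)=0$. From (\ref{corner}), $f(X)\neq0$. Taking a direct sum with scalar
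solutions, we increase the size from $j+1$ to $e+1$.
\end{proof}

\section{Cancellations in the reduced tree formula}

Let $F=(F^{1},\ldots,F^{N})\in\A^{N}$ have no constant terms and an invertible
linear part, and let us suppose that $F^{n+k}=P_{k}$ for $1\leq k\leq m$. Nothing
further is required of $F^{1},\ldots,F^{n}$. If $G$ is the substitutional inverse
of $F$, then
\[
y=G(x_{1},\ldots,x_{n},0,\ldots,0)\in\ser^{N}
\]
satisfies $F(y)=(x,0)$.

These series are given by the formula of \cite{AEP}. Let us assume for the moment
that $F^{i}=z_{i}+\sum_{|u|\geq2}F^{i}_{u}z_{u}$. A planar forest is
\emph{reduced} if no vertex has exactly one offspring. Let
$\mathbf{RF}^{v}_{u}$ be the set of reduced forests with vertices colored by
$\langle N\rangle$, in which the roots spell the word $v$ and the leaves spell
$u$. We assign the factor $-F^{i}_{u'}$ to each non-leaf vertex, where $i$ is its
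color and $u'$ is the word spelled by its offspring, and we let $F(E)$ be the
product of these factors over a forest $E$. If $f=\sum f_{v}z_{v}$, then
\begin{equation}
f(y)=\sum_{u\in\langle n\rangle^{*}}\Bigl(\sum_{v}f_{v}
\sum_{E\in\mathbf{RF}^{v}_{u}}F(E)\Bigr)x_{u}. \label{forests}
\end{equation}
Thus the length of a word $u$ is the number of leaves in the forests which
contribute to its coefficient.

The \emph{order} of a non-zero power series is the least length of a monomial
that occurs in it. If $\xi$ is an $n$-tuple of commuting variables, the
substitution $\lambda=y(\xi)$ identifies the completed local ring of $Z$ at the
non-singular point $0$ with $\C[[\xi]]$. In particular it is injective on $R$.

\begin{lemma}\label{bezoutlem}
Let $\xi^{0},\ldots,\xi^{j}$ be independent $n$-tuples of commuting variables. If
$h\in\Lambda_{j}$ is non-zero, then $h(y(\xi^{0}),\ldots,y(\xi^{j}))$ is non-zero
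and has order at most $\beta\deg h$.
\end{lemma}

\begin{proof}
Let $l=\deg h$, and let us first suppose that $j=0$. The unweighted degree of a
polynomial does not exceed its weighted degree. By B\'ezout's inequality, the
divisor of $h$ on $Z$ has degree at most $\beta l$. The order of $h(y(\xi))$ is
the multiplicity of this divisor at $0$, which is at most its degree (see
\cite{Fu}, Chapters 8 and 12).

In general, the elements of $R$ of degree at most $l$ form a finite-dimensional
space with two filtrations, given by the degree and the order. There is a basis
$(b_{i})$ such that each subspace in either filtration is spanned by some of the
$b_{i}$. Then $h$ is a linear combination of tensors
$b_{i_{0}}\otimes\cdots\otimes b_{i_{j}}$ with $\sum\deg b_{i_{p}}\leq l$, and
from the first case each of these has order at most $\beta l$. The lowest
homogeneous parts of the series $b_{i}(y(\xi))$ are linearly independent. The
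same is therefore true for the tensors, and their lowest parts cannot cancel.
\end{proof}

\begin{theorem}\label{mainth}
Suppose that $(F^{n+1},\ldots,F^{N})$ is normal at infinity, with degrees
$d_{1},\ldots,d_{m}$, and let $f\in\A$ have degree at most $e$. The following are
equivalent.
\begin{itemize}
\item[(a)] $f\in I_{e}$.
\item[(b)] $f(y)=0$.
\item[(c)] The coefficient of $x_{u}$ in $f(y)$ vanishes whenever
\[
|u|\leq e\,(d_{1}+\cdots+d_{m})\,d_{1}\cdots d_{m}.
\]
\end{itemize}
If these conditions fail, some homogeneous component of $f(y)$ does not vanish
identically on matrices of size $e+1$.
\end{theorem}

\begin{proof}
It is clear that (a) implies (b), and that (b) implies (c). Let us suppose that
$f\notin I_{e}$, and take $j$, $h$, and $s_{1},\ldots,s_{j}$ from Lemma
\ref{reducelem}. We let $\OO=\C[[\xi^{0},\ldots,\xi^{j}]]$ and
$\lambda^{p}=y(\xi^{p})$. The $N\times N$ matrix
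\[
J_{p}=[\partial_{i}F^{k}(\lambda^{p-1},\lambda^{p})]
\]
is invertible over $\OO$, since its constant term is the linear part of $F$. Its
last $m$ rows are those of $D(\lambda^{p-1},\lambda^{p})$, and thus
\[
J_{p}\,c_{s_{p}}(\lambda^{p-1},\lambda^{p})=(\eta^{p},0)
\]
for some $\eta^{p}\in\OO^{n}$.

Let $\Xi$ be the $n$-tuple of matrices of size $j+1$ with $\Xi^{pp}=\xi^{p}$,
$\Xi^{p-1,p}=\eta^{p}$, and all other entries zero. In a word of length $r$ in
$\Xi$, each entry has order at least $r-j$. We may therefore substitute $\Xi$ in
any power series, and we let $X=y(\Xi)$. These matrices are upper triangular,
their diagonal entries are the $\lambda^{p}$, and $F(X)=(\Xi,0)$. From
(\ref{entry}) we have $J_{p}X^{p-1,p}=(\eta^{p},0)$. Since $J_{p}$ is invertible,
$X$ satisfies (\ref{adapted}), and by (\ref{corner})
\[
\bigl(f(y)(\Xi)\bigr)^{0j}=h(y(\xi^{0}),\ldots,y(\xi^{j})).
\]
By Lemma \ref{bezoutlem} the right side is non-zero, and its order is at most
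$\beta(e+j(d-2))$. It follows that $f(y)\neq0$, and that its order is at most
\[
j+\beta(e+j(d-2))\leq\beta(e+j(d-1))\leq ed\beta.
\]
Thus (c) fails. Finally, some homogeneous component of $f(y)$ is non-zero at
$\Xi$. Since $\OO$ is commutative, that component is not an identity of
$M_{j+1}(\C)$, and hence it is not an identity of $M_{e+1}(\C)$.
\end{proof}

Condition (a) is a finite system of linear equations. Thus if the coefficients
are algebraic numbers, one can decide whether all of the sums in (\ref{forests})
cancel. If $F^{i}=z_{i}-Q^{i}(z)$ with quadratic forms $Q^{i}$, then $y$ consists
of the series generated by a weighted grammar in Chomsky normal form, with $N$
non-terminals and $n$ letters. For $n\geq2$ the theorem applies to a dense Zariski
open set of such grammars.

An augmented algebra $A$ with augmentation ideal $\mathfrak a$ is said to be
\emph{parafree} of rank $n$ if $\bigcap_{r}\mathfrak a^{r}=0$, and there is a
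homomorphism of augmented algebras $\C\langle x_{1},\ldots,x_{n}\rangle\to A$ which
is bijective modulo each power of the augmentation ideals (see \cite{IL},
\cite{IM}).

\begin{corollary}\label{embedcor}
If $P$ is normal at infinity, then $A=\A/I$ embeds in $\ser$, and hence in a skew
field. It is a residually finite-dimensional domain, and it is parafree of rank
$n$ for the augmentation given by any non-singular point of $Z$. Its associated
graded algebra for the filtration by degree is
$\A/(\bar P_{1},\ldots,\bar P_{m})$.
\end{corollary}

\begin{proof}
We translate a non-singular point to the origin, which does not affect the leading
forms. We may then choose $F^{1},\ldots,F^{n}$ among the variables so that $F$ has
an invertible linear part. By Theorem \ref{mainth}, the homomorphism
$f\mapsto f(y)$ has kernel $I$. The ring of free power series is a semifir, and it
therefore embeds in a skew field (see \cite{Co}). The powers of its augmentation
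ideal have finite codimension and zero intersection. Since $F$ is a formal change
of variables, $x_{i}\mapsto F^{i}$ is bijective modulo each power of the
augmentation ideals. The last assertion follows from the equivalence of (a) and
(b) in Theorem \ref{nullth}.
\end{proof}

\section{Hermitian solutions and traces}

We give $\A$ the conjugate linear involution for which $z_{i}^{*}=z_{i}$.

\begin{corollary}\label{realcor}
Suppose that $P$ is normal at infinity, that the $P_{k}$ are self-adjoint, and
that $Z$ has a non-singular real point $a$. If $f$ has degree at most $e$ and
vanishes on the Hermitian solutions of size $e+1$ in a neighborhood of $a$, then
$f\in I_{e}$. In particular, the $*$-algebra $\A/I$ has a faithful tracial state.
\end{corollary}

\begin{proof}
We translate $a$ to the origin and choose $F$ as in the previous proof. Then $F$
maps Hermitian $N$-tuples of size $e+1$ to Hermitian $N$-tuples. By the inverse
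function theorem it has a real analytic inverse near $0$, whose Taylor series is
$G$. Thus for small Hermitian $\Xi$ we obtain Hermitian solutions $y(\Xi)$, and
$f(y(\Xi))=0$. Each homogeneous component of $f(y)$ vanishes on Hermitian matrices
of size $e+1$, and therefore on all matrices of that size. From Theorem
\ref{mainth}, $f\in I_{e}$.

Let $X^{(1)},X^{(2)},\ldots$ be a sequence which is dense, in each size, in the
Hermitian solutions of norm at most $1$. If $\operatorname{tr}$ is the normalized
trace, then $f\mapsto\sum_{r}2^{-r}\operatorname{tr}f(X^{(r)})$ is a tracial state
on $\A/I$, and by the first assertion it is faithful.
\end{proof}

We turn next to the linear relations among the moments of solutions. In the
absence of equations, a polynomial whose trace vanishes on all matrices lies in
the span $[\A,\A]$ of the commutators \cite{KS}. Klep and \v{S}penko \cite{KSp}
extended this to scalar constraints of the form $\operatorname{tr}g(X)=0$. To
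treat the matrix equations $P(X)=0$, we close our chains into cycles. This
requires one more unit of codimension.

\begin{theorem}\label{traceth}
Suppose that $P$ is normal at infinity and that $B$ has codimension at least three
in $V\times V$. Let $f$ have degree at most $e$, where $e\geq1$. If
$\operatorname{tr}f(X)=0$ for every solution $X$ of size at most $e$, then
$f\in I+[\A,\A]$.
\end{theorem}

\begin{proof}
For $j\geq1$, let $W_{j}^{\circ}=R^{\otimes j}\otimes(\C^{N})^{\otimes j}$ be
obtained from $W_{j}$ by setting $\lambda^{j}=\lambda^{0}$. We define
$\bar W_{j}^{\circ}$, $U_{j}^{\circ}$, and the contractions as in \S4, with
indices taken modulo $j$. The $j$ links of a cycle satisfy the hypothesis of Lemma
\ref{torsionlem}. For $j=1$ this is (\ref{normal}). For $j\geq2$, any proper subset
of the links lies in a chain, and Corollary \ref{chaincor} applies. If all $j$
links are degenerate, we omit one of them, and the same corollary gives
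codimension at least $3+(j-2)=j+1$. The proof of Lemma \ref{contractlem} now shows
that an element of $W_{j}^{\circ}$ whose leading form is not in $U_{j}^{\circ}$ has
a non-zero contraction.

Let $\gamma:W_{j}\to W_{j}^{\circ}$ be the quotient mapping followed by the average
over the $j$ rotations of the cycle, and let $\gamma$ be the identity on $W_{0}$.
Closing a chain and rotating it both amount to moving factors from one end of a
product to the other. Hence the kernel of $\gamma$ on $\T$ is contained in
$[\T,\T]$.

Let us suppose that $f\notin I+[\A,\A]$. By (\ref{retract}), the set
$\gamma(\tau(f)+\J_{e})$ does not contain $0$. We choose in it an element
$t=t_{j}+\cdots+t_{e}$ with $t_{j}\neq0$, for which $j$ is maximal and then
$\deg t_{j}$ is minimal. If $j=0$, then $f$ is non-zero at a scalar solution, and
we are done. If $j\geq1$, we claim that $\bar t_{j}\notin U_{j}^{\circ}$. Otherwise
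$\bar t_{j}$, being invariant, is the average of an element of $U_{j}^{\circ}$. As
in Lemma \ref{reducelem}, we could cancel it by subtracting elements
$\gamma(u\,\tau(P_{k})\,v)$ of $\gamma(\J_{e})$, contrary to the choice of $t$.

We may thus choose $s_{1},\ldots,s_{j}$ and $\lambda^{0},\ldots,\lambda^{j-1}\in Z$
so that the value $\alpha$ of $\kappa(t_{j})$ at these points is non-zero, and so
that $D(\lambda^{p},\lambda^{q})$ has rank $m$ for all $p$ and $q$. Let $X(0)$ be
the diagonal solution of size $j$ with entries $\lambda^{p}$. The derivative of
$P$ at $X(0)$ acts on the $(p,q)$ entries by $D(\lambda^{p},\lambda^{q})$, and it
is therefore surjective. Its kernel contains the tuple $H$ with
$H^{p-1,p}=c_{s_{p}}(\lambda^{p-1},\lambda^{p})$ for $p$ modulo $j$, and all other
entries zero. By the implicit function theorem there is an analytic curve of
solutions $X(\varepsilon)=X(0)+\varepsilon H+O(\varepsilon^{2})$.

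The homomorphism on $\T$ which sends $\lambda_{i}$ to $X_{i}(0)$ and $w_{i}$ to
$X_{i}(\varepsilon)-X_{i}(0)$ annihilates $\J$, and its trace factors through
$\gamma$. The elements of $W_{l}$ contribute $O(\varepsilon^{l})$. The closed paths
of length $j$ along the entries $H^{p-1,p}$ are precisely the $j$ rotations of the
cycle, and we conclude that
\[
\operatorname{tr}f(X(\varepsilon))=\alpha\varepsilon^{j}+O(\varepsilon^{j+1}).
\]
This is non-zero for small $\varepsilon\neq0$.
\end{proof}

The additional hypothesis can again be ensured by a commutative condition.

\begin{corollary}
The conclusion of Theorem \ref{traceth} holds if $\dim V=n$ and
$\dim\Vs\leq n-m-3$.
\end{corollary}

\begin{proof}
Every component of $B$ contains the origin, and the $N$ equations $\lambda=\mu$
cut out $\Vs$ in $B$. Hence $\dim B\leq\dim\Vs+N\leq2n-3$.
\end{proof}

\section{Examples}

Unless we say otherwise, all weights in this section are $1$. If $N\geq3$ and
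$r\geq2$, the equation
\[
z_{1}^{r}+\cdots+z_{N}^{r}=c(z)+g(z)
\]
is normal at infinity whenever $c$ is homogeneous of degree $r$ and vanishes at
scalar points, and $\deg g<r$. If $N\geq5$, Theorem \ref{traceth} also applies. For
$r=2$ this family includes the spherical isometries
$Y_{1}^{*}Y_{1}+\cdots+Y_{k}^{*}Y_{k}=1$ with $k\geq2$, as one sees by taking real
and imaginary parts. In that case Corollary \ref{realcor} recovers the
Nullstellensatz proved in \cite{KVV}.

It would not suffice to assume that the affine variety $Z$ is smooth. If
$P=z_{1}z_{2}-1$, then $z_{2}z_{1}-1$ vanishes on all matrix solutions, but the
unilateral shift shows that it is not in $I$. Here $V$ is a pair of lines.

Nor can normality be replaced by irreducibility in Theorem \ref{mainth}. Let
$P=z_{1}^{2}-z_{2}^{3}$, with weights $3$ and $2$, so that $V$ is a cuspidal curve.
The components of the Lagrange series at the non-singular point $(1,1)$ are series
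in one variable, and thus they commute. The commutator $[z_{1},z_{2}]$ is not in
$I$, since a transposition and a $3$-cycle provide a solution on which it is
non-zero. By adjoining unconstrained variables we obtain both counterexamples for
every $n\geq1$.

Finally, let us consider the system
\begin{eqnarray*}
y_{3}&=&x_{1}^{2}+x_{2}^{2}+y_{3}^{2}+y_{4}^{2},\\
y_{4}&=&x_{1}^{2}+2x_{2}^{2}+3y_{3}^{2}+4y_{4}^{2}+x_{1}y_{3}-y_{3}x_{1},
\end{eqnarray*}
whose solution begins with
\[
y_{3}=x_{1}^{2}+x_{2}^{2}+\cdots,\qquad
y_{4}=x_{1}^{2}+2x_{2}^{2}+x_{1}x_{2}^{2}-x_{2}^{2}x_{1}+\cdots.
\]
The cone $V$ is given by $\sum\lambda_{i}^{2}=\sum i\lambda_{i}^{2}=0$. The minors of
the Jacobian matrix are the products $4(l-i)\lambda_{i}\lambda_{l}$, which have no
common zero on $V$ except the origin, and $V$ is the cone over an elliptic curve.
It follows that every polynomial identity among $x_{1},x_{2},y_{3},y_{4}$ is a
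consequence of the two equations, and that a polynomial of degree $e$ in these
series vanishes as soon as its coefficients vanish on the words of length at most
$16e$.

\end{document}
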